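# The Size and Relevance of Parabolic Ghost Rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic orbit of a two-dimensional flow is a ghost rod if material lines fold around it as they would around a stirrer. We find the size of the ghost rod created by a parabolic orbit. After $n$ returns, a line caught by a generic parabolic point forms a hairpin of universal shape. It overshoots the point by a distance of order $n^{-2}$, its width is of order $n^{-3}$, and its maximum curvature is of order $n^4$. We give the exact constants, and the corresponding laws for degenerate points of finite order. We then show that these ghost rods can carry all the topological entropy of a flow. Every pseudo-Anosov map has a smooth area-preserving model whose one-pronged singularities are generic parabolic points. On the sphere this yields a codimension-one family of Bernoulli flows whose entropy is exactly that of the braid of their parabolic points.

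## 1 Introduction

Stirring rods that move periodically through a two-dimensional fluid trace out a braid. The braid imposes a minimum on the topological entropy, the rate at which material lines grow (Boyland et al., 2000). Periodic fluid particles obstruct material lines too, and Gouillart et al. (2006) named them ghost rods.

Thiffeault, Gouillart and Finn (2006), henceforth TGF, asked how large a ghost rod is when it comes from an unstable orbit. They singled out parabolic orbits, whose invariant manifolds end in a cusp around which a line can fold. For a line through such an orbit, they showed that the curvature *at the periodic point* grows linearly in time, and they took its slope as a measure of size. They noted that the line is most curved elsewhere, and left a full theory open.

The invariant curves of these points are well understood (Fontich, 1999; Cufí-Cabré and Fontich, 2021). Folds have also been studied where the stretching is exponential (Thiffeault, 2004; Bentkamp et al., 2022). We know of no work that gives the shape or size of the fold at a parabolic point. We determine both in Section 3 (Theorem 1). The maximum curvature grows like $n^4$ rather than $n$, and the line need not pass through the point: it is enough that it crosses the stable manifold.

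TGF closed by suggesting that parabolic points are the relevant ghost rods, meaning that their braid has exactly the entropy of the flow. In simulations there is usually a gap between the entropy of a flow and that of a chosen braid (Tumasz and Thiffeault, 2013). Maps with no gap are known, but their singular points are not the folds of TGF. The Cerbelli–Giona map is only piecewise affine (MacKay, 2006). The smooth pseudo-Anosov models of Gerber and Katok (1982) have highly degenerate singular points, with no shear. Analytic models were built by Gerber (1985) and by Lewowicz and Lima de Sá (1986), and Gerber's stability theorem concerns perturbations tangent to high order at the singularities.

In Section 5 we realise one-pronged singularities by *generic* parabolic points, and show that the resulting flows have no gap (Theorem 2). On the sphere, a single scalar condition then preserves both the exact entropy and the Bernoulli property (Theorem 3). No family of flows with a parabolic orbit can have smaller codimension. A related idea appears in Chen and Yang (2026), who remove islands at a fold by tuning an orbit to be parabolic, as one step in constructing a Bernoulli geodesic flow.

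## 2 Unstable Periodic Orbits

All maps and curves are $C^\infty$ unless stated otherwise. Let $f=(f_1,f_2)$ be the area-preserving return map of a periodic point, placed at the origin of Cartesian coordinates $(\xi,\eta)$. We assume that its Floquet matrix is a Jordan block, so that after a rotation

$$Df(0)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad b\neq0 .$$

In the coordinates $x=\xi$ and $y=f_1(\xi,\eta)-\xi$, the map is exactly

$$f(x,y)=\bigl(x+y,\;y+F(x,y)\bigr), \tag{1}$$

where $F$ vanishes to second order. The point has *order* $k$ if $F(x,0)=ax^k+O(x^{k+1})$ with $a\ne0$. The generic case, treated by TGF, is $k=2$. There

$$a=bc,\qquad c=\tfrac12\,\partial_\xi^2f_2(0).$$

For even $k$ we can make $a>0$ by reversing both axes. For odd $k$ we assume $a>0$, since the other sign gives an oscillator at leading order. We multiply $x$ and $y$ by $A=a^{1/(k-1)}$, which sets the coefficient of $x^k$ to one. Thus $x=A\xi$, and $y=Ab\eta$ to first order.

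Let $\varrho>0$ be the density of area in these coordinates. Incompressibility reads

$$1+F_y-F_x=\varrho/(\varrho\circ f). \tag{2}$$

On $y=0$ the map moves points by $O(x^k)$, so (2) gives $F_y(x,0)=O(x^{k-1})$. Therefore

$$F=x^k+x^{k+1}F_1(x)+x^{k-1}y\,F_2(x)+y^2F_3(x,y), \tag{3}$$

with $F_1,F_2,F_3$ smooth.

A map of the form (1), (3) has a stable curve $W^s$ in $x>0$ (Fontich, 1999; Cufí-Cabré and Fontich, 2021). It is smooth away from the origin, is mapped into itself, is attracted to the origin, and satisfies

$$y\sim-\sqrt{2/(k+1)}\;x^{(k+1)/2}\qquad(x\to0). \tag{4}$$

We extend it by backward iteration.

We consider three kinds of material line $\gamma(s)$:

- **(i)** $\gamma$ crosses $W^s$ transversally at $\gamma(0)\neq0$.
- **(ii)** $\gamma(0)=0$, and $\gamma$ is transverse to the $x$ axis.
- **(iii)** $k=2$, $\gamma(0)=0$, and $\gamma$ is tangent to the $x$ axis.

Case (i) is the typical one, since it survives a small displacement of the line. Cases (ii) and (iii) include the lines of TGF.

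## 3 The Universal Fold

### 3.1 Dynamics Near the Origin

Put $\beta=2/(k-1)$ and $S_N(x,y)=(N^\beta x,N^{\beta+1}y)$. By (3),

$$S_NfS_N^{-1}(u,w)=(u,w)+N^{-1}\bigl[(w,u^k)+o(1)\bigr],$$

where the error tends to zero with all derivatives on compact sets. This is an Euler step for

$$\dot x=y,\qquad \dot y=x^k, \tag{5}$$

whose flow $\phi^t$ conserves $H=\frac12y^2-x^{k+1}/(k+1)$. The convergence theorem for Euler's method applies to (5) and to its variational equations. It gives

$$S_Nf^jS_N^{-1}\to\phi^t\qquad\text{as } N\to\infty,\ j/N\to t, \tag{6}$$

with all derivatives, on compact subsets of the domain of $\phi^t$.

If $(x,y)$ solves (5), the Emden–Fowler variables $(u,w)=S_t(x,y)$ satisfy an autonomous system in $\tau=\log t$:

$$u'=\beta u+w,\qquad w'=(\beta+1)w+u^k. \tag{7}$$

Call its flow $R^\tau$. Then (6) implies

$$S_nf^{\,n-N}S_N^{-1}\to R^\tau\qquad\text{as } N\to\infty,\ n/N\to e^\tau\ge1. \tag{8}$$

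System (7) has an equilibrium

$$P=(u_*,-\beta u_*),\qquad u_*=[\beta(\beta+1)]^{1/(k-1)}.$$

It is a saddle, with eigenvalues $2\beta+2$ and $-1$. Its unstable eigenvector $\mathbf e$ is a positive multiple of $(1,\beta+2)$, and $H(P)=0$, $dH(\mathbf e)<0$.

Along an orbit in $W^s$, (4) shows that the increments of $x^{-(k-1)/2}$ converge to $(k-1)/\sqrt{2(k+1)}$. Hence

$$S_nf^n(z)\to P\qquad\text{for every } z\in W^s. \tag{9}$$

After rescaling, the parabolic problem has become a hyperbolic one.

### 3.2 Convergence of Material Lines

We shall find a curve $\Gamma$, defined on an open interval $I\ni0$, and numbers $\epsilon_n\to0^+$ with $\epsilon_{n+1}/\epsilon_n\to1$, such that for a suitable parametrisation of $\gamma$

$$S_nf^n\gamma(\epsilon_n\sigma)\to\Gamma(\sigma)\quad\text{in } C^2\text{ on compact subsets of } I. \tag{10}$$

The curve will depend only on $k$ and on the case. It will satisfy $R^\tau\Gamma(\sigma)=\Gamma(e^{\mu\tau}\sigma)$ for some $\mu>0$, so that each of its halves is a full orbit of (7).

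In case (ii), parametrise $\gamma$ by $y$ and take $\epsilon_n=n^{-\beta-1}$. Then $S_n\gamma(\epsilon_n\sigma)\to(0,\sigma)$, and (6) gives (10) with $\Gamma(\sigma)=\phi^1(0,\sigma)$ and $\mu=\beta+1$. In case (iii), parametrise by $x$ and take $\epsilon_n=n^{-2}$. This gives $\Gamma(\sigma)=\phi^1(\sigma,0)$ and $\mu=2$.

In case (i), let $\Gamma$ be the unstable manifold of $P$, parametrised so that $\mu=2\beta+2$ and $\Gamma'(0)=\mathbf e$. We need a version of the inclination lemma (Palis, 1969) for the sequence of maps

$$G_m=S_{2^{m+1}}f^{2^m}S_{2^m}^{-1}\;\longrightarrow\; G=R^{\log2}.$$

The eigenvalues of $DG(P)$ are $\Lambda=2^\mu$ and $1/2$. Use a norm in which its eigenvectors are orthonormal, and fix $L$ with $\Lambda<L<\Lambda^2$. On a small ball about $P$, the derivatives of $G$ and of $G_m$, for large $m$, have norm at most $L$.

Let $v_m$ be the tangent of $S_{2^m}f^{2^m}\gamma$ at $s=0$. By (9), these vectors obey a linear recurrence whose matrices converge to $DG(P)$. By Poincaré's theorem on such recurrences, either $v_m$ aligns with the contracting eigenvector and tends to zero, or $v_m/|v_m|\to\pm\mathbf e$. Assume for now the second alternative, and orient $\gamma$ so that the sign is positive.

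Put $\epsilon_{2^m}=1/|v_m|$ and $\Gamma_m(\sigma)=S_{2^m}f^{2^m}\gamma(\epsilon_{2^m}\sigma)$. Then

$$\Gamma_{m+1}(\sigma)=G_m\bigl(\Gamma_m(\sigma/\Lambda_m)\bigr),\qquad \Lambda_m\to\Lambda,\quad \Gamma_m(0)\to P,\quad \Gamma_m'(0)\to\mathbf e .$$

For $m\ge m_0$, with $m_0$ large, we have $L\Lambda_m^{-2}\le\vartheta<1$. Differentiating twice gives, inside the ball,

$$\sup|\Gamma_{m+1}''|\le\vartheta\sup|\Gamma_m''|+C\sup|\Gamma_m'|^2 .$$

Choose $B\ge4C/(1-\vartheta)$ that bounds $|\Gamma_{m_0}''|$ near zero, and then a small $\sigma_0\le1/B$. If $|\Gamma_m''|\le B$ on $[-\sigma_0,\sigma_0]$, then $|\Gamma_m'|\le2$ there and $\Gamma_m$ stays in the ball. The bound therefore passes to $\Gamma_{m+1}$. Third derivatives are bounded in the same way, with contraction factor $L\Lambda_m^{-3}$.

Every subsequence thus has a further subsequence along which $\Gamma_{m-j}$ converges in $C^2$, for each $j\ge0$, to some $\Gamma^{(j)}$. We have

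$$\Gamma^{(0)}(\sigma)=G^j\Gamma^{(j)}(\Lambda^{-j}\sigma),\qquad \Gamma(\sigma)=G^j\Gamma(\Lambda^{-j}\sigma).$$

The two arguments of $G^j$ differ by $O(\Lambda^{-2j})$, and their iterates stay in the ball. So $|\Gamma^{(0)}-\Gamma|=O((L/\Lambda^2)^j)$ for every $j$. We conclude that $\Gamma_m\to\Gamma$ in $C^2[-\sigma_0,\sigma_0]$.

We can now exclude the first alternative. Apply the argument just given to $W^s$ in place of $\gamma$. If its tangent obeyed the second alternative, rescaled arcs of $W^s$ would converge to an arc of $\Gamma$. By (4) that arc would lie in $H=0$, contradicting $dH(\mathbf e)<0$. Hence the rescaled tangent of $W^s$ tends to zero. Since $f$ preserves area, its cross product with $v_m$ grows like $2^{m(2\beta+1)}$. So $v_m$ cannot tend to zero as well.

For $2^m\le n<2^{m+1}$, set $\epsilon_n=\epsilon_{2^m}(2^m/n)^\mu$. Any compact subset of $I$ is brought inside $(-\sigma_0,\sigma_0)$ by a factor $2^{-l\mu}$, for some $l$. Applying (8) to $\Gamma_{m-l}$, with $N=2^{m-l}$, completes the proof of (10).

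### 3.3 The Shape of the Fold

Each half of $\Gamma$ comes from a solution of (5) with $H\ne0$, and the half $\sigma<0$ has $H>0$. Such solutions blow up in finite time. For even $k$, both $u$ and $w$ tend to $+\infty$ at the two ends of $\Gamma$. For odd $k$, they tend to $-\infty$ at the left end and to $+\infty$ at the right.

A fold occurs where $du/d\sigma=0$. This does not happen at $\sigma=0$. Elsewhere it means that $u'=0$ in (7), and then

$$w=-\beta u,\qquad u''=w'=u\,(u^{k-1}-u_*^{k-1}). \tag{11}$$

There is no fold for $\sigma>0$. In cases (ii) and (iii), $u$ and $w$ stay positive. In case (i), $u$ increases from $u_*$, and a first critical point would be a strict minimum by (11), which is impossible.

For $\sigma<0$, $u$ begins by decreasing from $u_*$ or from $0$. A first critical point needs $u''\ge0$ and is not the origin, so it has $u<0$ and $w>0$. For odd $k$ this cannot happen, because $w$ starts negative and $H>0$ prevents it from vanishing.

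For even $k$ it must happen, because $u\to+\infty$. Afterwards $w$ stays positive, since $\dot y\ge0$ in (5). The next critical point would again have $u<0$ and be a strict minimum, which is impossible. So $\Gamma$ is a hairpin with a single tip, at $u=-d$ say, and by (11)

$$\frac{d^2u}{dw^2}=\frac1{d^k+\beta(\beta+1)d}\qquad\text{at the tip.} \tag{12}$$

The hairpin meets $u=0$ twice, transversally, at points a distance $\tilde d$ apart. In case (i) these points lie on opposite sides of the origin.

The constant $d$ is explicit:

$$d=-\min_t\,t^\beta x(t). \tag{13}$$

Here $x$ is a solution of (5) with $H>0$, followed from $t=0$ until it blows up. Its initial condition is $x(0^+)=+\infty$ in case (i), $x(0)=0>\dot x(0)$ in case (ii), and $\dot x(0)=0$ in case (iii). By scaling, the value of $H$ is immaterial.

For $k=2$ we may take $x=6\wp(t+t_0)$, where $\wp$ is the Weierstrass function with $g_2=0$, $g_3=-1$. In the three cases, $t_0$ is respectively zero, the first positive zero of $\wp$, and half the real period.

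### 3.4 Curvature

The limit (10) describes only a shrinking core of the line. To find the largest curvature in a fixed neighbourhood we must also control the two arms.

Write $p=dy/dx$ and $q=d^2y/dx^2$ along the line. Under (1) these become

$$\bar p=\frac{p+F_x+F_yp}{1+p},\qquad \bar q=\frac{(1+F_y-F_x)\,q}{(1+p)^3}+\frac{F_{xx}+2F_{xy}p+F_{yy}p^2}{(1+p)^2}. \tag{14}$$

Put $h=(k+1)/2$, fix a small $\delta>0$, and consider the line elements with

$$0<x\le\delta,\qquad 0<y\le x^h,\qquad 0\le p\le1. \tag{15}$$

By (3), here $\frac34x^k\le F\le\frac54x^k$, while $F_x$ is small and positive and $F_y$ is small. Thus $0\le\bar p\le1$. Also

$$\bar y\le y+\tfrac54x^k\le x^h+hx^{h-1}y\le(x+y)^h .$$

The middle inequality is affine in $y$, and holds at $y=0$ and at $y=x^h$.

An element therefore stays in (15), with $x$ and $y$ increasing, until it crosses $x=\delta$. By (2) and (14), $\varrho|q|$ increases by at most a constant at each step.

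Near the right end of $I$, the curve $\Gamma$ satisfies $u>0$, $0<w<u^h$ and $dw/du>0$, because $u,w\to+\infty$ while $H$ stays bounded. Fix an interval $[\sigma_1,\sigma_2]$ there. By (10), for all $j$ beyond some $j_0$, the arc $f^j\gamma(\epsilon_j[\sigma_1,\sigma_2])$ lies in (15) and has $q=O(j^{\beta-1})=O(j)$.

A point with parameter $0<s\le\epsilon_{j_0}\sigma_2$ stays in the core until the first time $j\ge j_0$ at which $s\ge\epsilon_j\sigma_1$. Since $\epsilon_{j+1}/\epsilon_j\to1$, at that time it belongs to the arc just described. It then remains in (15) until it crosses $x=\delta$.

For large $n$, there is thus a least $s>0$ whose orbit reaches $x\ge\delta$ between times $j_0$ and $n$. By continuity and the monotonicity of $x$, it arrives at $x=\delta$ exactly at time $n$. From the core out to this point, $f^n\gamma$ is a graph over $x$ with $0\le p\le1$ and $q=O(n)$. The other arm is treated identically, after reversing both axes if $k$ is odd.

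In the core, let $(u,w)$ now denote the left side of (10). The derivative of the change from $(x,y)$ to $(\xi,\eta)$ tends there to $\mathrm{diag}(1/A,1/(Ab))$. The physical curvature is therefore

$$\kappa=(1+o(1))\,Ab^2n^{\beta+2}\,\frac{|u_\sigma w_{\sigma\sigma}-w_\sigma u_{\sigma\sigma}|}{(w_\sigma^2+b^2n^2u_\sigma^2)^{3/2}}+O(1). \tag{16}$$

Outside any fixed neighbourhood of the tip in $\sigma$, this is $O(n)$. Near the tip, the fraction is at most $|d^2u/dw^2|$, with equality where $u_\sigma=0$. Together with (12), this proves the following.

**Theorem 1.** *Let the origin be a parabolic point of order $k$ as in Section 2, and let $\gamma$ be a line of type (i), (ii) or (iii). Let $\gamma_n$ be the arc of $f^n\gamma$ obtained by following it both ways from $f^n\gamma(0)$ until $|x|=\delta$. Then the rescaled line converges to the universal curve $\Gamma$, as in (10), and for large $n$ the following hold.*

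*If $k$ is odd, $\gamma_n$ is a graph over the $\xi$ axis with bounded slope, and does not fold.*

*If $k$ is even, $\gamma_n$ is a hairpin with exactly one tangent parallel to the $\eta$ axis. With $\beta=2/(k-1)$ and $d$ given by (13),*

$$\min_{\gamma_n}\xi\sim-\frac{d}{A\,n^{\beta}},\qquad \text{width at }\xi=0\ \sim\frac{\tilde d}{A|b|\,n^{\beta+1}},\qquad \max_{\gamma_n}\kappa\sim\frac{Ab^2\,n^{\beta+2}}{d^k+\beta(\beta+1)d}.$$

The normal form of TGF has $k=2$, $b=1$ and $c=\alpha/2$. For it, the theorem gives

$$\max\kappa\sim\frac{|\alpha|\,n^4}{2d(d+6)} .$$

Their linear law is the value of (16) at $\sigma=0$. In case (iii), $\Gamma=(\sigma+\frac12\sigma^2,\ \sigma^2)+O(\sigma^3)$, so the curvature at the periodic point is asymptotic to $|\alpha|n$, as they found. In case (ii), $\Gamma=(\sigma+\frac1{12}\sigma^2,\ \sigma+\frac13\sigma^2)+O(\sigma^3)$, which gives $|\alpha|n/4$. This is a quarter of the rate they stated for that case.

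## 4 Case Study: The Sine Flow

TGF's example is the map of the torus that first adds $\frac12\sin2\pi\xi$ to $\eta$, and then adds $\frac12\sin2\pi\eta$ to $\xi$. It has the period-four orbit

$$(\tfrac1{12},\tfrac12)\to(\tfrac7{12},\tfrac34)\to(\tfrac7{12},\tfrac12)\to(\tfrac1{12},\tfrac14).$$

Let $(\xi_j,\eta_j)$ be displacements from this orbit. Put $\Upsilon(\xi)=\frac{\sqrt3}2\pi\xi-\frac12\pi^2\xi^2$. To second order,

$$\begin{aligned}
\eta_1&=\eta_0+\Upsilon(\xi_0), & \xi_1&=\xi_0+\pi^2\eta_1^2, & \eta_2&=\eta_1-\Upsilon(\xi_1), & \xi_2&=\xi_1-\pi\eta_2,\\
\eta_3&=\eta_2-\Upsilon(\xi_2), & \xi_3&=\xi_2-\pi^2\eta_3^2, & \eta_4&=\eta_3+\Upsilon(\xi_3), & \xi_4&=\xi_3-\pi\eta_4 .
\end{aligned}$$

The linear part has $b=-2\pi$. Moreover $\eta_4=\eta_0-\frac{\sqrt3}2\pi^3(\eta_1^2+\eta_3^2)$, which gives $c=-\frac34\sqrt3\,\pi^5$. The curvature at the periodic point in case (iii) therefore has slope $2|c|=\frac32\sqrt3\,\pi^5$, the value reported by TGF.

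After $n$ circuits of the orbit, Theorem 1 gives

$$\text{overshoot}\sim\frac{2d}{3\sqrt3\,\pi^6\,n^2},\qquad \max\kappa\sim\frac{6\sqrt3\,\pi^8}{d(d+6)}\,n^4 .$$

## 5 The Relevant Ghost Rods

Let $\Phi$ be an orientation-preserving pseudo-Anosov map of a closed connected oriented surface $M$, with dilatation $\lambda$ and singular set $\Sigma$. One-pronged singularities are allowed, and form a set $\Sigma_1$. For a pseudo-Anosov braid, $\Sigma_1$ lies among the strands.

We use a standard fact (Fathi et al., 1979; Boyland, 1994). Every diffeomorphism isotopic to $\Phi$ relative to $\Sigma_1$ has entropy at least $\log\lambda$, and $\log\lambda$ is the growth rate of the number of fixed points of $\Phi^n$. Thus $\log\lambda$ is the entropy of the braid of $\Sigma_1$.

Away from $\Sigma$ there are flat coordinates $(X,Y)$, unique up to sign and translation, in which $\Phi$ is $(\lambda X,Y/\lambda)$. Write

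$$Q=dX^2-dY^2,\qquad \|\cdot\|^2=dX^2+dY^2 .$$

A neighbourhood of a $p$-prong is a cone with polar coordinates $(r,\theta)$, where $\theta$ is taken modulo $p\pi$. On it we put

$$K=X^2-Y^2,\qquad E=XY,\qquad Z=\nu(X\partial_X-Y\partial_Y),\qquad \nu=\log\lambda .$$

Following Katok (1979) and Gerber and Katok (1982), we slow $Z$ down by a factor $\psi>0$. Following Lewowicz (1980), we detect hyperbolicity with the quadratic form $Q$. The field $\psi Z$ preserves $dX\wedge dY/\psi$. The rates of change of $K$ and $Q$ along it are

$$\dot K=2\nu\psi r^2,\qquad \dot Q=2\nu\psi\,\bigl(dr^2+r^2d\theta^2+r\,dr\,d\log\psi\bigr). \tag{17}$$

The form $\dot Q$ is positive definite exactly when

$$(\partial_\theta\log\psi)^2<4\,(1+r\partial_r\log\psi). \tag{18}$$

For $p\ge3$, the radial factor $\psi_0=r^{2-4/p}$ satisfies (18). In the chart $z=(X+iY)^{2/p}$, it turns $\psi_0Z$ into the Hamiltonian field of a multiple of $\operatorname{Im}z^p$. The new step is the case $p=1$, where we shall use a factor that is not radial.

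### 5.1 The Cusp as a Slowed One-Prong

We seek $\psi_0=r^{1/3}e^{\ell(\theta)}$, with $\ell$ smooth and $\pi$-periodic, such that $\psi_0Z$ is smoothly conjugate, away from the origin, to the cusp flow (5) with $k=2$. Condition (18) requires $|\ell'|<4/\sqrt3$.

The two flows have the same structure. Each has a first integral, $H$ or $E$, with no critical point off the origin. Each nonzero level is one orbit, which comes from infinity and returns there in finite time. The zero level consists of an incoming and an outgoing ray. By homogeneity, the passage time on the level $H$ is

$$T(H)=T_\pm|H|^{-1/6},$$

where $\pm$ is the sign of $H$. The same holds for $E$, with other constants.

Let $t_-$ be the time elapsed since infinity. It is smooth, because far out on the incoming side it is given by

$$\int_x^\infty\frac{ds}{\sqrt{2H+2s^3/3}}\qquad\text{or}\qquad\int_Y^\infty\frac{ds}{\nu s\,\psi_0(E/s,s)} .$$

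Thus $(t_-,H)$ is a smooth chart off the outgoing ray, with image $0<t_-<T(H)$, where $T(0)=\infty$. The time $t_+$ remaining until infinity likewise gives a chart off the incoming ray. The transition between the charts is $t_+=T(H)-t_-$.

If the two flows have the same $T_+$ and $T_-$, identifying these charts therefore gives a smooth conjugacy. It carries $dx\wedge dy=dt_-\wedge dH$ to $dX\wedge dY/(\nu\psi_0)$. It also carries the dilation $(\rho^2x,\rho^3y)$ to multiplication by $\rho^3$, so it extends continuously to the origin.

For the cusp, Euler's beta integral and the reflection formula give

$$\frac{T_+}{T_-}=\frac{\int_{-1}^\infty(1+s^3)^{-1/2}ds}{\int_1^\infty(s^3-1)^{-1/2}ds}=\frac{\mathrm B(\frac13,\frac12)+\mathrm B(\frac13,\frac16)}{\mathrm B(\frac16,\frac12)}=\sqrt3 .$$

For the slowed one-prong, $\dot\theta=-\nu\psi_0\sin2\theta$ and $r^2=2E/\sin2\theta$. Hence

$$T_\pm=\frac{1}{2^{1/6}\nu}\int_{\pm\sin2\theta>0}|\sin2\theta|^{-5/6}e^{-\ell(\theta)}\,d\theta .$$

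A radial factor gives the ratio $1$. We must reach $\sqrt3$ without violating the bound on $\ell'$.

Try the sawtooth $\ell=-\frac{18}{5\pi}\arcsin(\sin2\theta)$, whose slope is $36/(5\pi)<4/\sqrt3$. It gives

$$\frac{T_+}{T_-}=\frac{\int_0^1(\sin\frac{\pi s}2)^{-5/6}e^{9s/5}ds}{\int_0^1(\sin\frac{\pi s}2)^{-5/6}e^{-9s/5}ds}\ \ge\ \frac{\int_0^1s^{-5/6}e^{9s/5}ds}{\int_0^1s^{-5/6}e^{-9s/5}ds}=\frac{\sum_j a_j}{\sum_j(-1)^ja_j},$$

where $a_j=(9/5)^j/\bigl(j!\,(6j+1)\bigr)$. The inequality is Chebyshev's. Each ratio is a weighted mean of the increasing function $e^{18s/5}$, and the weights differ by the increasing factor $(s/\sin\frac{\pi s}2)^{5/6}$.

The $a_j$ decrease, and to five decimals the first five are $1$, $0.25714$, $0.12462$, $0.05116$ and $0.01750$. So

$$T_+/T_->1.45/0.834>\sqrt3 .$$

Mollifying $\ell$ slightly preserves this inequality and the slope bound. Multiplying $\ell$ by a suitable number in $(0,1)$ then makes the ratio exactly $\sqrt3$. Adding a constant to $\ell$ matches $T_+$. This gives the required $\psi_0$.

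### 5.2 The Global Map and Its Perturbations

On each cone we join $\psi_0$ to the constant $1$, keeping (18). At a one-prong, write

$$\log\psi=\Theta(\log r)+\chi(\log r)\,\ell(\theta).$$

Start from $\Theta=\frac13\log r$ and $\chi=1$ at very small $r$. First let $\chi$ decrease to zero, slowly enough that the strict inequality (18) persists. Then let $\Theta$ rise monotonically to zero. At the other prongs only the second step is needed. We use the same $\psi$ on all cones with the same $p$, arrange that $\psi=1$ beyond a small radius, and extend it by $1$ to the rest of $M$.

Let $\varphi_\psi$ be the time-one map of $\psi Z$. Then $\varphi_1^{-1}\varphi_\psi$ is the identity outside small discs about $\Sigma$. Define

$$f=\Phi\circ\varphi_1^{-1}\circ\varphi_\psi .$$

On the cones, $\Phi\circ\varphi_1^{-1}$ is a flat isometry that preserves $\psi$, $K$ and $Q$.

We give $M$ the smooth structure defined by the flat charts together with the charts $z$ at the singularities, where $z=(x,y)$ at a one-prong. Then $f$ is a diffeomorphism preserving the smooth area form $dX\wedge dY/\psi$. At a one-prong of period $N$, its return map is $\phi^N$. This is a parabolic point of order two, with $b=c=N$.

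During unit time, the flow of $\psi Z$ changes $r$, $\psi$ and flat lengths by bounded factors. Integrating (17), we obtain $c_0>0$ and a neighbourhood $\mathcal N$ of $\Sigma$ such that

$$f^*Q-Q\ge c_0\psi\|\cdot\|^2\ \text{ off }\Sigma,\qquad K\circ f-K\ge c_0\psi r^2\ \text{ on }\mathcal N. \tag{19}$$

Now let $m\ge2$ be at least $p-1$ for every prong number $p$. Consider $g=f\circ\Psi$, where $\Psi$ is $\varepsilon$-close to the identity in $C^m$. Assume that $\Psi(z)-z$ is $O(|z|^2)$ at the one-prongs, and $O(|z|^{p-1})$ at the $p$-prongs with $p\ge3$.

At a one-prong, let $D_\rho(x,y)=(\rho^2x,\rho^3y)$. On the image under $D_\rho$ of a fixed annulus, $|z|=O(\rho^2)$. There $\Psi-\mathrm{id}$ is $O(\varepsilon\rho^4)$ and its derivative is $O(\varepsilon\rho^2)$. Hence $D_\rho^{-1}\Psi D_\rho$ is within $O(\varepsilon\rho)$ of the identity in $C^1$ on the fixed annulus. At a $p$-prong, with $D_\rho z=\rho z$, the corresponding bound is $O(\varepsilon\rho^{p-2})$.

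In both cases the bound is $O(\varepsilon\psi)$, and $D_\rho$ is a flat homothety. Therefore

$$|\Psi^*Q-Q|\le C\varepsilon\psi\|\cdot\|^2,\qquad |K\circ\Psi-K|\le C\varepsilon\psi r^2,$$

and $\Psi$ changes $r$, $\psi$ and flat lengths by factors close to one. Away from $\Sigma$ these estimates follow from compactness. Since

$$g^*Q-Q=\Psi^*(f^*Q-Q)+(\Psi^*Q-Q),$$

and similarly for $K$, the map $g$ satisfies (19) with $c_0/2$ once $\varepsilon$ is small.

### 5.3 Entropy and Mixing

Join $\Phi$ to $f$ by using $\psi^t$, $0\le t\le1$, in place of $\psi$. Condition (18) holds throughout, by convexity. Then join $f$ to $g$ by interpolating linearly between the identity and $\Psi$, along the geodesics of a smooth metric that is Euclidean in the charts $z$.

The result is a continuous path of homeomorphisms $g_t$, all acting in the same way on $\Sigma$ and smooth off $\Sigma$. Each strictly increases $Q$ on nonzero vectors, and strictly increases $K$ on $\mathcal N\setminus\Sigma$.

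The first property makes every periodic point off $\Sigma$ hyperbolic. Indeed, an eigenvalue of modulus one would give a recurrent nonzero tangent vector. The second property prevents a periodic orbit from lying inside $\mathcal N\setminus\Sigma$. For fixed $n$, the fixed points of $g_t^n$ off $\Sigma$ thus stay away from $\Sigma$, uniformly in $t$. By the implicit function theorem their number is independent of $t$, so

$$\#\operatorname{Fix}(g^n)=\#\operatorname{Fix}(\Phi^n)\qquad\text{for all } n\geq1 .$$

For a $C^2$ diffeomorphism of a closed surface, the topological entropy is at most the upper growth rate of $\#\operatorname{Fix}(g^n)$ (Katok, 1980). Hence $h_{\rm top}(g)\le\log\lambda$. The path $g_t$ is an isotopy relative to $\Sigma$, so the reverse inequality holds too.

Suppose now that $g$ preserves a smooth area form. We use the following criterion (Katok and Burns, 1994, Theorem 4.1). Let $U$ be open and connected. Let $\widetilde Q$ be a continuous function on $TU$, homogeneous of degree one, which is positive on one continuous line field and negative on another. Assume that $\widetilde Q$ never decreases at a return to $U$. Assume also that, for some $c_1>0$ and almost every point of $U$, some forward return raises $\widetilde Q(v)$ by at least $c_1\|v\|$ for all $v$, and some backward return lowers it by as much. Then $U$ lies, up to measure zero, in one ergodic component.

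Take $\widetilde Q=\operatorname{sgn}(Q)|Q|^{1/2}$, the line fields $\partial_X$ and $\partial_Y$, and for $U$ the complement of small closed discs about $\Sigma$. By (19) and compactness, a single step from $U$ in either direction of time produces the required change. Further steps only enlarge it, and Poincaré recurrence supplies the returns. The discs are arbitrarily small, so $g$ is ergodic. The same argument applies to every power of $g$.

Finally, each step from $U$ multiplies positive values of $Q$ by at least a fixed factor greater than one. Almost every orbit visits $U$ with positive frequency, so the Lyapunov exponents are nonzero. An area-preserving diffeomorphism with nonzero exponents and ergodic powers is Bernoulli (Pesin, 1977). We have proved the following.

**Theorem 2.** *Every orientation-preserving pseudo-Anosov map $\Phi$ is isotopic, relative to its singularities, to an area-preserving diffeomorphism $f$ for which each one-prong is a parabolic point of order two. Let $g$ be sufficiently $C^m$-close to $f$, with $m$ as in Section 5.2. Suppose that $g$ has the same 1-jet as $f$ at the one-prongs, and the same $(p-2)$-jet at the $p$-prongs with $p\ge3$. Then:*

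1. *$h_{\rm top}(g)=\log\lambda$, the entropy of the braid of the one-prongs.*
2. *Every periodic point of $g$ outside $\Sigma$ is hyperbolic.*
3. *If $g$ preserves a smooth area form, it is Bernoulli with nonzero Lyapunov exponents.*

The order-two condition is open among maps with these 1-jets. So when $g$ preserves area, its one-prongs are ghost rods whose size is given by Theorem 1.

### 5.4 Four Ghost Rods on the Sphere

The torus map

$$z\mapsto\begin{pmatrix}3&1\\2&1\end{pmatrix}z+\begin{pmatrix}0\\1/2\end{pmatrix}$$

commutes with $z\mapsto-z$. It descends to a pseudo-Anosov map of the sphere with $\lambda=2+\sqrt3$. Its singularities are four one-prongs, which form the single orbit

$$(0,0)\to(0,\tfrac12)\to(\tfrac12,0)\to(\tfrac12,\tfrac12).$$

Let $f$ be the model of Theorem 2, for which $m=2$. Let $g$ be any area-preserving map $C^2$-close to $f$. In the chart at the first point, consider the equations

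$$x\circ g^4-x=0,\qquad \operatorname{tr}Dg^4-2=0 .$$

For $g=f$ we have $g^4=\phi^4$. The linear parts of the left sides are then $4y$ and $32x$ plus a multiple of $y$. These are independent, so for nearby $g$ there is a unique solution $z_0$ near the origin. It is a parabolic periodic point precisely when

$$\Delta(g):=y(g^4z_0)-y(z_0)=0 .$$

Let $T_s$ be a Hamiltonian flow that translates $y$ by $s$ near the first point, and is the identity near the other three. Replacing $g$ by $T_sg$ leaves $z_0$ unchanged and adds $s$ to $\Delta$. So $\Delta=0$ is a hypersurface, met exactly once by each short curve $s\mapsto T_sg$ through a map $g$ close to $f$.

Suppose that $\Delta(g)=0$, and put $z_i=g^iz_0$. In the four charts, the derivative of $f$ at each one-prong is $\mathcal J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The matrix $Dg^4(z_0)$ has trace two and determinant one, and is close to $\mathcal J^4$. It therefore equals $B_0\mathcal J^4B_0^{-1}$ with $B_0$ close to the identity. Define $B_{i+1}=Dg(z_i)B_i\mathcal J^{-1}$, so that $B_4=B_0$.

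Choose a diffeomorphism $\Xi$, close to the identity in $C^3$, that equals $z\mapsto z_i+B_iz$ near the $i$th one-prong. Then $\Xi^{-1}g\,\Xi$ is $C^2$-close to $f$, has the same 1-jets on $\Sigma$, and preserves a smooth area form. Theorem 2 applies to it, with the following consequence.

**Theorem 3.** *There is a $C^2$-open set of area-preserving diffeomorphisms of the sphere, and in it a nonempty hypersurface $\Delta=0$, with the following property. Every map on the hypersurface has one parabolic orbit, of period four and order two, and all its other periodic orbits are hyperbolic. The map is Bernoulli, and its topological entropy is $\log(2+\sqrt3)$, exactly that of the braid of its four parabolic points.*

Every such map is the period map of a smooth time-periodic incompressible flow on the sphere.

## 6 Discussion

A parabolic ghost rod has three sizes. For a generic point they are a length $n^{-2}$, a width $n^{-3}$ and a tip radius $n^{-4}$. Their prefactors depend on the flow only through the shear $b$ and the coefficient $c$. All lines that cross the stable manifold transversally acquire the same fold, whatever their initial position or angle. At degenerate points the exponents reveal the order $k$, and its parity decides whether a fold forms at all. We have not treated points of infinite order, or those whose Floquet matrix is the identity.

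The suggestion that parabolic points carry all the entropy cannot hold for every flow. A generic area-preserving map has no parabolic periodic point (Robinson, 1970), whereas positive entropy survives small perturbations. Codimension one is thus the most that can be hoped for, and Theorem 3 attains it. Near our example, one control parameter suffices to obtain a flow that mixes the whole sphere, and whose entropy is fixed by four visible folds.

The flows of Section 5 are kinematic constructions. We do not claim that they solve the Stokes equations for some motion of physical rods, or that the parabolic points of the sine flow account for its entropy. Condition (19) is a sufficient criterion that could be used to approach such questions in specific mixers.
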